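\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vac}{\mathrm{vac}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The complete partition function of\\ gauge theory on the fuzzy sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Steinacker--Szabo model of $U(n)$ Yang--Mills theory on the
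fuzzy sphere $S^2_N$ at finite $N$. The partition function is a finite sum
with one explicit term for every critical surface, including the degenerate
and the purely noncommutative ones. We prove that it converges to the
partition function on the ordinary sphere, obtain its $1/N$ expansion to all
orders, and find the leading fluxon correction. A representation by Brownian
paths then shows that at each fixed $N\ge2$ the sector of zero Chern class
has a third order transition as $n\to\infty$, at area $\pi^2N^2/(N^2-1)$.
\end{abstract}

\section{Introduction}

A field theory on a fuzzy space is a finite-dimensional integral which keeps
the continuous symmetries of the underlying geometry. It also has
configurations with no commutative analogue. These have large action, but
they are numerous and their fluctuation factors can be large too. To know
that the regularization has the intended limit, one has to control their sum.

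The basic test case is Yang--Mills theory on the fuzzy sphere
$S^2_N$~\cite{madore}. Steinacker evaluated one version of it for large
$N$~\cite{St}. Steinacker and Szabo~\cite{SS1,SS2} then gave a formulation on
a coadjoint orbit, to which nonabelian localization
\cite{witten,paradan,woodward} applies. The main results of~\cite{SS2} are
the contributions of the vacuum and of the classical critical surfaces whose
$n$ blocks have distinct sizes. The other surfaces are not evaluated there,
and the non-classical ones are discarded at large $N$ on the strength of
their Boltzmann weights. The longer paper~\cite{SS1} also abelianizes the
integral and derives a combinatorial expression, whose terms do not
correspond one-to-one to critical surfaces. A decomposition into $SU(2)$
sectors was later found for a different matrix model~\cite{IOST}. In random
matrix language the field strength of~\cite{SS1} is the partial trace of a
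random projection, for which general integral formulas~\cite{CM} and moment
formulas~\cite{Gad} are available. We know of no work which evaluates all
the critical surfaces or bounds their sum.

In this article we do both. Theorem~\ref{thm1} reduces the partition function
to a Fredholm minor of the heat kernel on an interval, and for zero Chern
class to a non-intersection probability. Theorem~\ref{thm2} is the complete
sum over critical surfaces, for all $N$, $n$ and Chern classes.
Theorem~\ref{thm3} gives the commutative limit with its power-like and
leading exponential corrections. Theorem~\ref{thm4} locates the
Douglas--Kazakov transition~\cite{DK} at finite $N$.

Two borrowed ideas are central. The first is Shepp's device of cutting a
Brownian path into pieces which must not intersect~\cite{shepp}. It leads to
a finite $N$ version of the known relation between non-intersecting paths and
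commutative Yang--Mills theory~\cite{FMS,BL,LW}. The second is the
Borodin--Okounkov--Geronimo--Case identity~\cite{BO}, in the Wiener--Hopf form
of Basor and Chen~\cite{BC}. We derive the extension to minors that we need;
for extensions in the Toeplitz case see~\cite{BW,petrov}.

\section{Matrix integrals and determinant identities}

We collect the standard formulas used below. Write
\[
H_k=\prod_{j=0}^{k-1}j!\,,\qquad \Delta(x)=\prod_{i<j}(x_j-x_i)\,,\qquad
p_\tau(y)=\frac{\e^{-y^2/2\tau}}{\sqrt{2\pi\tau}}\,,\qquad K(a,b)=p_\tau(b-a)\,.
\]
For a kernel $A$ and lists $a,b$ of equal length, put
$A[a;b]=\det\big(A(a_i,b_j)\big)$. The Harish-Chandra--Itzykson--Zuber
formula~\cite{IZ} for the normalized Haar measure reads
\begin{equation}\label{IZ}
\int_{U(M)}\dd U\ \e^{-\frac1{2\tau}\Tr(U\diag(b)U^\dagger-\diag(a))^2}
=H_M\,(2\pi)^{M/2}\,\tau^{M^2/2}\,\frac{K[a;b]}{\Delta(a)\Delta(b)}\ .
\end{equation}
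The same determinant occurs in the Karlin--McGregor theorem~\cite{KM}. For
increasing lists $a,b$, independent Brownian bridges of duration $\tau$ from
$a_i$ to $b_i$ avoid each other with probability $K[a;b]/\prod_iK(a_i,b_i)$.

Let $q=M-n$, and let $V_1,V_2$ be the two $M\times q$ blocks of a Haar
distributed $2M\times q$ isometry. The ordered eigenvalues
$0<x_1<\dots<x_q<N$ of $NV_2^\dagger V_2$ have the Jacobi density
\begin{equation}\label{jacobi}
\frac{H_n^2}{N^{M^2-n^2}\,H_M^2\,v_M}\ \Delta(x)^2\prod_{i=1}^q x_i^n(N-x_i)^n\ ,
\qquad v_M=\frac{H_{M+n}H_{M-n}}{H_{2M}}\ ,
\end{equation}
normalized by Selberg's integral~\cite[Chapters~3 and~4]{forrester}.

Finally, let $\cK$ be a trace class operator with continuous kernel and with
$1-\cK$ invertible. For an $n\times n$ matrix $m$ and functions
$f_i,g_l\in L^2$, Fredholm's expansion of a minor is
\begin{equation}\label{fredholm}
\det(1-\cK)\,\det\Big(m_{il}+\int f_i\,(1-\cK)^{-1}g_l\Big)
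=\sum_{j\ge0}\frac{(-1)^j}{j!}\int\dd^ju\
\det\begin{pmatrix}m_{il}&f_i(u_\beta)\\ g_l(u_\alpha)&\cK(u_\alpha,u_\beta)\end{pmatrix}.
\end{equation}

\section{Gauge theory on the fuzzy sphere}

\subsection{Configuration space and action}

We recall the model of~\cite{SS1,SS2}. Fix integers $N\ge2$ and $n\ge1$ and a
coupling $g>0$. The sector of first Chern class $c\le n(N-1)$ has gauge group
$G=U(M)$, where
\[
M=nN-c\ .
\]
Its configuration space $\cO$ is the $U(2M)$ orbit of hermitian matrices
$C=C_\mu\otimes\sigma^\mu$ on $\C^M\otimes\C^2$ with eigenvalues $\pm\frac N2$
of multiplicities $M\pm n$. Let $X=2C_0$ be the partial trace of $C$ over
$\C^2$, so that $\Tr X=nN$. The Yang--Mills action is
\begin{equation}\label{action}
S=\frac Ng\Tr\big(C_0-\tfrac12\big)^2
=\frac{\Tr X^2-(2nN-M)}{2\tau}\ ,\qquad \tau=\frac tN\ ,\quad t=2g\ .
\end{equation}

\subsection{Critical surfaces}

The critical points are classified in~\cite[Section~3.1]{SS1}. Each is a
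direct sum of blocks of two kinds. A block $(n_a,\varepsilon_a)$, with
$n_a\ge1$ and $\varepsilon_a=\pm1$, is built on the $n_a$-dimensional
irreducible representation of $SU(2)$ and has $X=\varepsilon_aN/n_a$. A
\emph{fluxon} is a block of size one with $X=0$, located at any point of
$S^2$. A critical surface $\cC$ is thus labelled by a multiset
$\{(n_a,\varepsilon_a)\}_{a=1}^k$ and a fluxon number $r\ge0$, subject to
\[
\sum_{a=1}^k\varepsilon_a=n\ ,\qquad \sum_{a=1}^kn_a+r=M\ .
\]
If $j$ blocks are negative then $k=n+2j$. The critical value is
\begin{equation}\label{critval}
S(\cC)=\frac1{2\tau}\Big(r+\sum_{a=1}^k\frac{(\varepsilon_aN-n_a)^2}{n_a}\Big)\ .
\end{equation}
We write $|\Aut\cC|$ for the product of the factorials of the multiplicities
in the multiset. We call $\cC$ \emph{classical} if $j=r=0$. It then carries
monopole charges $m_a=N-n_a$ with $\sum_am_a=c$.

\subsection{Partition function}

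Let $\langle\,\cdot\,\rangle$ be the invariant probability measure on $\cO$.
We define
\begin{equation}\label{Zdef}
Z_{N,c}=\frac{N^{M^2-n^2}\,v_M\,H_M}{(2\pi)^{M/2}\,\tau^{M^2/2}}\
\big\langle\e^{-S}\big\rangle\ ,\qquad
Z_N(\theta)=\sum_{c\le n(N-1)}\e^{\ii c\theta}\,Z_{N,c}\ .
\end{equation}
This is the standard normalization of nonabelian localization, up to a factor
depending only on $n$. Indeed the Kirillov--Kostant form $\omega$ gives $\cO$
the volume $(2\pi N)^{M^2-n^2}v_M$, and $\vol(G)=(2\pi)^{M(M+1)/2}/H_M$, so
\[
Z_{N,c}=\frac{(2\pi)^{n^2}}{\vol(G)}\int_{\mathfrak u(M)\times\cO}
\Big[\frac{\dd\phi}{2\pi}\Big]\,
\exp\Big(\omega-\ii\Tr\phi\,(X-1)-\frac\tau2\Tr\phi^2\Big)\ .
\]
In particular no relative weights of the sectors are adjusted by hand. The
vacuum term of~\cite{SS2} becomes
\begin{equation}\label{Zvac}
Z_\vac=\frac1{n!}\int_{\R^n}\frac{\dd^n\sigma}{(2\pi)^n}\,
\Delta(\sigma)^2\,\e^{-g|\sigma|^2}=\frac{H_n}{(2\pi)^{n/2}\,t^{n^2/2}}\ .
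\end{equation}

\section{Reduction to non-intersecting paths}

\subsection{Statement of result}

For an analytic function $f(a,b)$ which is antisymmetric in $a\in\R^n$ and in
$b\in\R^n$, put
\[
\cD f=\prod_{i=1}^n\partial_{a_i}^{\,i-1}\partial_{b_i}^{\,i-1}f\,\Big|_{a_i=0,\ b_i=N}
=H_n^2\lim_{a_i\to0,\ b_i\to N}\frac{f(a,b)}{\Delta(a)\Delta(b)}\ .
\]
Let $\beta_u$, $0\le u\le1$, be the Brownian bridge from $0$ to $0$ in the
$n\times n$ hermitian matrices, with $\mathbb E|(\beta_u)_{il}|^2=u(1-u)$.
Define
\[
\Gamma_N=\max_{0\le u\le1-1/N}
\big(\lambda_{\max}(\beta_u)-\lambda_{\min}(\beta_{u+1/N})\big)\ .
\]

\begin{theorem}\label{thm1}
In every sector, with $q=M-n$,
\begin{equation}\label{minor}
Z_{N,c}=\e^{(2nN-M)/2\tau}\,I_M\ ,\qquad
I_M=\int_{0<x_1<\dots<x_q<N}\dd^qx\ \cD\,K[a,x\,;\,x,b]\ .
\end{equation}
For zero Chern class,
\begin{equation}\label{prob}
Z_{N,0}=Z_\vac\ \PP\big(\sqrt{2g}\ \Gamma_N<1\big)\ .
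\end{equation}
\end{theorem}

Thus $Z_{N,0}/Z_\vac$ is at most $1$ and decreases with $g$. As $N\to\infty$,
$\Gamma_N$ tends to the width of $n$ non-intersecting bridges, whose
distribution was computed by Baik and Liu~\cite{BL}.

\subsection{Proof of Theorem~\ref{thm1}}

Write $C=\frac N2-NVV^\dagger$, where $V$ is a Haar distributed $2M\times q$
isometry with blocks $V_1,V_2$. Then
\[
X=N\big(1-V_1V_1^\dagger\big)-NV_2V_2^\dagger\ ,\qquad
V_1^\dagger V_1+V_2^\dagger V_2=1\ .
\]
Let $x$ be the spectrum of $NV_2^\dagger V_2$. The first matrix in $X$ has
spectrum $(x,N,\dots,N)$ and the second has spectrum $(0,\dots,0,x)$, with $n$
repeated entries each. The law of $V$ is invariant under $U(M)\times U(M)$.
Given $x$, the two matrices are therefore independent and uniform on their
conjugacy classes. We apply \eqref{IZ} to the lists $(a,x)$ and $(x,b)$ and
let $a_i\to0$, $b_i\to N$. The conditional mean of $\e^{-\Tr X^2/2\tau}$ is
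\[
H_M\,(2\pi)^{M/2}\,\tau^{M^2/2}\
\frac{\cD\,K[a,x\,;\,x,b]}{H_n^2\,\Delta(x)^2\prod_ix_i^n(N-x_i)^n}\ .
\]
The denominator cancels against the density \eqref{jacobi}, and the remaining
constants cancel against those in \eqref{Zdef}. With \eqref{action} this
proves \eqref{minor}.

Now let $M=nN$ and take $a_1<\dots<a_n<b_1<\dots<b_n$. Let $B_i$ be
independent Brownian bridges of duration $t=N\tau$ from $a_i$ to $b_i$.
Following Shepp~\cite{shepp}, cut each into $N$ pieces
$B_i(l\tau+\cdot\,)$ of duration $\tau$, and give this piece the label
$i+ln$. Put $y_{i+ln}=B_i(l\tau)$ for $0\le l\le N$, so that $y=(a,x,b)$ with
$x\in\R^q$. The density of $x$ is
\[
\prod_{\nu=1}^MK(y_\nu,y_{\nu+n})\Big/\prod_{i=1}^np_t(b_i-a_i)\ .
\]
Given $x$, the pieces are independent bridges from $(a,x)$ to $(x,b)$. The
event that they stay ordered by their labels is $E_0\cap E_1$, where
\[
E_0=\{B_1<\dots<B_n\text{ on }[0,t]\}\ ,\qquad
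E_1=\{B_n(u)<B_1(u+\tau)\text{ for }0\le u\le t-\tau\}\ .
\]
This event forces $y$ to be increasing. The Karlin--McGregor theorem, applied
once to the pieces and once to the whole bridges, gives
\begin{equation}\label{cond}
\PP(E_1\,|\,E_0)=\frac1{\det\big(p_t(b_l-a_i)\big)}
\int_{a_n<x_1<\dots<x_q<b_1}\dd^qx\ K[a,x\,;\,x,b]\ .
\end{equation}
By \eqref{IZ} and \eqref{Zvac} we have
$\cD\det\big(p_t(b_l-a_i)\big)=\e^{-nN/2\tau}Z_\vac$. Hence \eqref{cond} tends
to $Z_{N,0}/Z_\vac$ as $\eta=\max_i\{|a_i|,|b_i-N|\}\to0$.

By Dyson's theorem~\cite{dyson}, the eigenvalues of hermitian Brownian motion
are Brownian motions conditioned not to collide. We condition on their final
values. It follows that, given $E_0$, the paths $B_i(tu)$ have the law of the
eigenvalues of $(1-u)\diag(a)+uY+\sqrt t\,\beta_u$, where $Y$ is a random
matrix with spectrum $b$. By Weyl's inequality these eigenvalues lie within
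$\eta$ of those of $Nu+\sqrt t\,\beta_u$. So \eqref{cond} lies between the two
numbers $\PP(\sqrt t\,\Gamma_N<1\mp2\eta)$, and in the limit
\[
\PP\big(\sqrt t\,\Gamma_N<1\big)\le Z_{N,0}/Z_\vac\le\PP\big(\sqrt t\,\Gamma_N\le1\big)\ .
\]
This holds for all $t>0$, and the middle term is continuous in $t$. Hence
$\Gamma_N$ has no atom in $(0,\infty)$, and \eqref{prob} follows.\qed

\section{The sum over all critical surfaces}

\subsection{Statement of result}

For $|z|<1$ and $\operatorname{Im}s\ge0$ set
\begin{gather}
\ell(y)=\sum_{m\ge1}\frac{z^m}m\,p_{m\tau}(y)\ ,\qquad
\psi(s)=\exp\Big(-\int_0^\infty\dd y\ \ell(y)\,\e^{\ii sy}\Big)\ ,\notag\\
E(z)=\exp\Big(-N\ell(0)+\int_0^\infty\dd y\ y\,\ell(y)^2\Big)\ .\notag
\end{gather}
Define the \emph{fluxon factors} $F_r(s_1,\dots,s_k)$ by
\begin{equation}\label{Fdef}
\sum_{r\ge0}z^r\,F_r(s)=E(z)\prod_{a=1}^k\psi(s_a)^2\ .
\end{equation}
Thus $F_0=1$ and
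\begin{equation}\label{F1}
F_1(s)=-\kappa_N-2\sum_{a=1}^k\int_0^\infty\dd y\ p_\tau(y)\,\e^{\ii s_ay}\ ,
\qquad \kappa_N=\frac{N^{3/2}}{\sqrt{4\pi g}}\ .
\end{equation}

\begin{theorem}\label{thm2}
For all $N,n,c$ and $g$ one has $Z_{N,c}=\sum_\cC Z_\cC$, where $\cC$ runs over
the finitely many critical surfaces of the sector and
\begin{equation}\label{main}
Z_\cC=\frac{(-1)^{(n-1)c}\,\e^{-S(\cC)}}{|\Aut\cC|}
\int_{\R^k}\prod_{a=1}^k\frac{\dd x_a}{2\pi}\,\e^{-\tau n_ax_a^2/2}\
\prod_{a<b}(\varepsilon_as_a-\varepsilon_bs_b)^{2\varepsilon_a\varepsilon_b}\ F_r(s)\ ,
\end{equation}
with $s_a=x_a+\ii N/(\tau n_a)$.
\end{theorem}

The integrand has no singularities, because all $s_a$ lie in the upper
half-plane. The blocks form a Coulomb gas with charges $\varepsilon_a$, and the
fluxons enter the integral only through $F_r$.

For a classical surface put $\sigma_a=s_a-\ii/\tau$ and move the contours to
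real $\sigma_a$. This gives
\begin{equation}\label{classical}
Z_\cC=\frac{(-1)^{(n-1)c}}{|\Aut\cC|}\int_{\R^n}\frac{\dd^n\sigma}{(2\pi)^n}\
\Delta(\sigma)^2\,\exp\sum_{a=1}^n\Big(\ii m_a\sigma_a-g\big(1-\tfrac{m_a}N\big)\sigma_a^2\Big)\ ,
\end{equation}
whatever the coincidences among the charges. When the charges all vanish, or
are all distinct, a shift and a rescaling of $\sigma$ turn this into the
integrals of Theorems~1 and~2 of~\cite{SS2}. The sign $(-1)^{n(n-1)/2}$ in the
second of those theorems rests on a choice of orientations. Relative to the
vacuum it should be $(-1)^{(n-1)c}$.

We obtain \eqref{main} by expanding the whole integral, and attach each term to
a surface by its labels and its Boltzmann weight. We do not use, and do not
prove, a term-by-term identification with the local integrals
of~\cite{witten,paradan}.

As a check take $n=1$, $N=2$, $c=0$. The critical surfaces are the vacuum and
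a block $(1,+1)$ with one fluxon, and \eqref{main} gives
\[
Z_{2,0}/Z_\vac=1-\Big(\operatorname{erfc}\big(g^{-1/2}\big)+2(\pi g)^{-1/2}\,\e^{-1/g}\Big)\ .
\]
Directly, $\cO=\C P^3$ and $S=|\vec w|^2/g$, where the Bloch vector $\vec w$ is
uniform in the unit ball of $\R^3$. Inserting this in \eqref{Zdef} gives the
same result.

\subsection{Proof of Theorem~\ref{thm2}}

We work with operators on $L^2(\R)$, where $\|K\|=1$. We take $|z|$ so small
that all the Neumann series below converge in norm. Let $\chi_0,\chi,\chi_N$
be the projections onto $(-\infty,0)$, $[0,N]$ and $(N,\infty)$.

\paragraph{Generating function.}
Put $R_\chi=zK(1-z\chi K)^{-1}$. Formula \eqref{fredholm} gives
\[
\det(1-z\chi K\chi)\,R_\chi[a;b]
=\sum_{q\ge0}\frac{(-1)^qz^{n+q}}{q!}\int_{[0,N]^q}\dd^qx\ K[a,x\,;\,b,x]\ .
\]
Moving the columns $b$ past the columns $x$ produces $(-1)^{nq}$. Since
$q=n(N-1)-c$, we have $(n+1)q\equiv(n-1)c$ modulo $2$. Therefore
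\begin{equation}\label{gen}
\cG(z):=\sum_{M\ge n}(-1)^{(n-1)c}\,z^M\,I_M=\det(1-z\chi K\chi)\ \cD R_\chi[a;b]\ .
\end{equation}
Note that $\cD R_\chi[a;b]$ is the determinant of the matrix
$\partial_a^i\partial_b^lR_\chi(0,N)$, $0\le i,l<n$.

\paragraph{Wiener--Hopf factorization.}
Let $T=1-zK$ and $R=T^{-1}-1=\sum_{m\ge1}z^mK^m$. The kernel of $-\log T$ is
$\ell(b-a)$. Hence $T=T_+T_-$, where $-\log T_\pm$ has kernel $\ell(b-a)$
restricted to $\pm(b-a)>0$. All these convolution operators commute, and
$T_+$ is the transpose of $T_-$. Define
\[
A=T_-^2R=T_-T_+^{-1}-T_-^2\ ,\qquad \cK=\chi_0\,A\,\chi_N\,A^{\mathsf T}\chi_0\ .
\]
The Fourier symbol of $T_-$ is $\psi$, which is bounded and analytic in the
upper half-plane. So for a fixed $\eta>0$ and $|z|<\e^{-\tau\eta^2/2}$,
\begin{equation}\label{fourier}
A(a,b)=\int_{\R+\ii\eta}\dd\mu(s)\ \e^{\ii s(b-a)}\ ,\qquad
\dd\mu(s)=\psi(s)^2\sum_{m\ge1}z^m\,\e^{-m\tau s^2/2}\ \frac{\dd s}{2\pi}\ .
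\end{equation}
The kernel $A$ and its derivatives thus decay exponentially as
$b-a\to+\infty$. In particular $\chi_0A\chi_N$ is Hilbert--Schmidt and $\cK$
is trace class.

The identity of Basor and Chen~\cite{BC} applies to an even Schwartz
convolution kernel $zK$ for which the symbol of $T$ has no zeros and has index
zero, as is the case here. In our notation it reads
\[
\det(1-z\chi K\chi)=E(z)\,
\det\big(1-\chi_N\,T_+T_-^{-1}\,\chi_0\,T_-T_+^{-1}\,\chi_N\big)\ .
\]
Since $\chi_0T_-^2\chi_N=0$, this says that
\begin{equation}\label{BOGC}
\det(1-z\chi K\chi)=E(z)\,\det(1-\cK)\ .
\end{equation}

\paragraph{The boundary minor.}
We claim that
\begin{equation}\label{claim}
\cD R_\chi[a;b]=\cD W[a;b]\ ,\qquad
W=\sum_{j\ge0}A\,\big(\chi_NA^{\mathsf T}\chi_0A\big)^j\ .
\end{equation}
From $1-z\chi K=\big(1+(\chi_0+\chi_N)R\big)T$ we get
$R_\chi=R\big(1+(\chi_0+\chi_N)R\big)^{-1}$. Expand this in words in $\chi_0$
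and $\chi_N$, and sum each maximal run of equal letters. A run of $\chi_0$
gives $-\Sigma_0$, where $\Sigma_0=\sum_{l\ge0}\chi_0(-R\chi_0)^l$ is the
inverse of $\chi_0T^{-1}\chi_0$ on the half-line. A run of $\chi_N$ gives
$-\Sigma_N$ in the same way. The runs alternate, so
\begin{equation}\label{runs}
R_\chi=(1-R\Sigma_0)\ \sum_{j\ge0}R\,(\Sigma_NR\Sigma_0R)^j\ (1-\Sigma_NR)\ .
\end{equation}
The supports of the kernels of $T_\pm$ give
$T_+^{\pm1}\chi_0=\chi_0T_+^{\pm1}\chi_0$ and
$\chi_0T_-^{\pm1}=\chi_0T_-^{\pm1}\chi_0$. The same relations hold for $\chi_N$
with $T_+$ and $T_-$ exchanged. It follows that
$\Sigma_0=T_+\chi_0T_-$ and $\Sigma_N=T_-\chi_NT_+$, and so
\[
1-R\Sigma_0=\Sigma_0+T_-^{-1}(1-\chi_0)T_-\ ,\qquad
1-\Sigma_NR=\Sigma_N+T_-(1-\chi_N)T_-^{-1}\ .
\]
Substitute these in \eqref{runs}. For $a>0$ and $b<N$, the summand $\Sigma_0$
on the left and the summand $\Sigma_N$ on the right do not contribute to the
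kernel at $(a,b)$. Using $T_-RT_-=A$ and $T_+RT_+=A^{\mathsf T}$, we obtain
\[
R_\chi(a,b)=\big(T_-^{-1}(1-\chi_0)\,W\,(1-\chi_N)T_-^{-1}\big)(a,b)\ .
\]
The kernel of $T_-^{-1}$ is $\delta(b-a)+h(a-b)\mathbf 1_{b<a}$. Here $h$ is
entire, being the exponential series of Volterra convolution powers of the
entire function $\ell$. The two outer factors therefore act on the smooth
kernel $W$ by
\[
f(a)\mapsto f(a)+\int_0^a\dd y\ h(a-y)f(y)\ ,\qquad
f(b)\mapsto f(b)+\int_b^N\dd y\ f(y)\,h(y-b)\ .
\]
These maps transform the derivatives of order less than $n$, at $a=0$ and at
$b=N$ respectively, by triangular matrices with unit diagonal. This proves
\eqref{claim}.

\paragraph{Evaluation.}
Apply \eqref{fredholm} to $\cK$ with $m_{il}=A(a_i,b_l)$,
$f_i=(A\chi_NA^{\mathsf T})(a_i,\cdot\,)$ and $g_l=A(\,\cdot\,,b_l)$. Each of the
last $j$ columns contains an integration over a variable $v_\beta>N$. Take
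these outside the determinant and antisymmetrize in $v$. Then \eqref{gen},
\eqref{BOGC} and \eqref{claim} give
\[
\cG(z)=E(z)\sum_{j\ge0}\frac{(-1)^j}{j!^2}\int_{u_\alpha<0}\dd^ju\int_{v_\beta>N}\dd^jv\
\cD A[a,u\,;\,b,v]\ A[u;v]\ .
\]
By \eqref{fourier} and Andr\'eief's identity, for lists of length $p$,
\[
A[y;y']=\frac1{p!}\int\prod_{\alpha=1}^p\dd\mu(s_\alpha)\
\det\big(\e^{-\ii s_\alpha y_\beta}\big)\det\big(\e^{\ii s_\alpha y'_\beta}\big)\ .
\]
Use variables $s_1,\dots,s_{n+j}$ for the first determinant in $\cG$ and
$s'_1,\dots,s'_j$ for the second. All integrals converge absolutely because
$\eta>0$. The $u$ and $v$ integrations are elementary:
\[
\int_{-\infty}^0\dd u\ \e^{-\ii(s+s')u}=\frac{\ii}{s+s'}\ ,\qquad
\int_N^\infty\dd v\ \e^{\ii(s+s')v}=\frac{\ii\,\e^{\ii N(s+s')}}{s+s'}\ .
\]
Each set of integrations absorbs one factor $1/j!$ and yields the
Cauchy--Vandermonde determinant
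\begin{equation}\label{CV}
\mathcal V=\det\Big(1,s_\alpha,\dots,s_\alpha^{n-1},
\frac1{s_\alpha+s'_1},\dots,\frac1{s_\alpha+s'_j}\Big)_{\alpha=1}^{n+j}
=\pm\frac{\Delta(s)\,\Delta(s')}{\prod_{\alpha,\beta}(s_\alpha+s'_\beta)}\ .
\end{equation}
The accompanying phases are $(-\ii)^{n(n-1)/2}\,\ii^{\,j}$ for $u$ and
$\ii^{\,n(n-1)/2}\,\ii^{\,j}$ for $v$. Their product cancels $(-1)^j$, so
\[
\cG(z)=E(z)\sum_{j\ge0}\frac1{(n+j)!\,j!}
\int\prod_{\alpha=1}^{n+j}\dd\mu(s_\alpha)\,\e^{\ii Ns_\alpha}
\prod_{\beta=1}^{j}\dd\mu(s'_\beta)\,\e^{\ii Ns'_\beta}\ \mathcal V^2\ .
\]

Rename the variables $s_1,\dots,s_k$, with $\varepsilon_a=+1$ for the unprimed
and $\varepsilon_a=-1$ for the primed ones. Then $\mathcal V^2$ is the product
over pairs in \eqref{main}. To extract the coefficient of $z^M$, choose the
term $m=n_a$ in each $\dd\mu(s_a)$ and the term $z^rF_r$ in \eqref{Fdef}, with
$\sum_an_a+r=M$. These are exactly the labels of the critical surfaces.
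Passing from ordered lists to multisets replaces $(n+j)!\,j!$ by $|\Aut\cC|$.

Finally move each contour to $\operatorname{Im}s_a=N/(\tau n_a)$. No pole is
crossed, since $\operatorname{Im}(s_a+s_b)$ stays positive. On the new contour
\[
\ii Ns_a-\tfrac12\tau n_as_a^2=-\frac{N^2}{2\tau n_a}-\tfrac12\tau n_ax_a^2\ .
\]
By \eqref{critval}, the constants combine with the prefactor in \eqref{minor}
to give $\e^{-S(\cC)}$. This proves \eqref{main}.\qed

\section{The commutative limit}

\subsection{Statement of result}

Let $Z_N^{\rm cl}(\theta)$ be the sum of $\e^{\ii c\theta}Z_\cC$ over the
classical surfaces of all sectors.

\begin{theorem}\label{thm3}
Fix $n$ and $g>0$. For large $N$ the sum of $|Z_\cC|$ over all surfaces of all
sectors converges. As $N\to\infty$, uniformly in $\theta\in\R$,
\begin{equation}\label{fluxon}
Z_N(\theta)=\Big(1+(-1)^n\,\e^{-\ii\theta}\,\frac{N^{3/2}}{\sqrt{4\pi g}}\,\e^{-N/4g}\Big)
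Z_N^{\rm cl}(\theta)+O\big(\e^{-N/4g}\big)\ .
\end{equation}
For every $L\ge1$, both $Z_N(\theta)$ and $Z_N^{\rm cl}(\theta)$ equal
$\sum_{l<L}N^{-l}Z^{(l)}(\theta)+O(N^{-L})$, where
\begin{equation}\label{coeff}
Z^{(l)}(\theta)=\frac{g^l}{n!\,l!}\sum_{m\in\Z^n}\e^{\ii(\theta+\pi(n-1))\sum_am_a}
\int_{\R^n}\frac{\dd^n\sigma}{(2\pi)^n}\,\Delta(\sigma)^2
\Big(\sum_am_a\sigma_a^2\Big)^l\e^{\ii m\cdot\sigma-g|\sigma|^2}\ .
\end{equation}
\end{theorem}

The leading coefficient is the commutative instanton sum~\cite{MP}. Poisson
summation places $\sigma$ at the points $\sigma_a=2\pi h_a-\theta$, where
$h_1>\dots>h_n$ lie in $\Z+\frac{n-1}2$. These are the shifted highest weights
of the irreducible representations of $U(n)$, of dimension
$d_h=|\Delta(h)|/H_n$. For $l=1$ one first replaces $m_a$ by
$\ii\,\partial/\partial\sigma_a$ through an integration by parts. The result is
\begin{equation}\label{migdal}
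Z_N(\theta)=(2\pi)^{n(n-1)}H_n^2\sum_hd_h^2\,\e^{-g|\sigma|^2}
\Big(1+\frac{2\ii g}N\sum_a\big(n\sigma_a-g\sigma_a^3\big)\Big)+O\big(N^{-2}\big)\ .
\end{equation}
The first term is the Migdal--Rusakov partition function~\cite{MR}, and it is
the limit at every coupling. At $\theta=0$ the $1/N$ term cancels under
$h\to-h$.

\subsection{Proof of Theorem~\ref{thm3}}

Constants here may depend on $n$ and $g$. The sum over $c$ removes the
constraint on $\sum_an_a+r$. We therefore sum freely over $j$, $r$ and ordered
block sizes, with weight $1/((n+j)!\,j!)$. Put $\zeta=\e^{-N/4g}$ and
$t_m=\tau m=tm/N$. By \eqref{critval},
\[
\e^{-S(\cC)}=\zeta^r\,\e^{-jN^2/g}\prod_{a=1}^k\e^{-(N-n_a)^2/2t_{n_a}}\ .
\]

\paragraph{The Coulomb factor.}
In the polynomial columns of \eqref{CV} we may replace $s_a$ by
$\sigma_a=s_a-\ii/\tau=x_a+\ii(N-n_a)/t_{n_a}$. The other entries in that row
have modulus at most $1/\operatorname{Im}s_a=t_{n_a}/N$. Hadamard's inequality
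gives
\[
|\mathcal V|^2\le(j+1)^{n+j}\prod_{a=1}^k\rho_{n_a}(x_a)\ ,\qquad
\rho_m(x)=t_m^2+\sum_{l=0}^{n-1}\Big(x^2+\frac{(N-m)^2}{t_m^2}\Big)^l\ge1\ .
\]
This bound factorizes over the blocks. A block of size $m$ contributes
\[
w_m=\e^{-(N-m)^2/2t_m}\int\frac{\dd x}{2\pi}\,\e^{-t_mx^2/2}\rho_m(x)
\le\text{const}\cdot\big(t_m^{1/2-n}+t_m^{3/2}\big)\,\e^{-(N-m)^2/4t_m}\ .
\]
For $|m-N|\le N/2$ we have $t/2\le t_m\le3t/2$. For $m<N/2$ we have
$t_m\ge t/N$ and $(N-m)^2/4t_m\ge N^2/8t$. For $m>3N/2$ we have
$(N-m)^2/4t_m\ge mN/36t$. Hence there are $w,\gamma>0$, independent of $N$,
with
\begin{equation}\label{wbound}
\sum_{m\ge1}w_m\le w\ ,\qquad\sum_{|m-N|>N/2}w_m=O\big(\e^{-\gamma N^2}\big)\ .
\end{equation}

\paragraph{The fluxon factor.}
Consider the coefficient of $z^m$ in the logarithm of \eqref{Fdef}. Its three
parts are bounded in modulus by
\[
\frac{\kappa_N}{m^{3/2}}\ ,\qquad
\sum_{l=1}^{m-1}\frac1{2\pi m\sqrt{l(m-l)}}\le1\ ,\qquad \frac km\ .
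\]
So $\sum_r|F_r|z^r$ is majorized, coefficient by coefficient, by
$\exp\big((\kappa_N+k+1)z/(1-z)\big)$. It follows that
\begin{equation}\label{Fbound}
|F_r|\le(\kappa_N+k+2)^r\ ,\qquad\sum_{r\ge0}\zeta^r|F_r|\le2^{k+1}\ ,
\end{equation}
the second bound holding for all $k$ once $N$ is large.

\paragraph{Non-classical surfaces.}
By \eqref{wbound} and \eqref{Fbound}, the surfaces with $j\ge1$ contribute in
modulus at most
\[
2\sum_{j\ge1}\e^{-jN^2/g}\,\frac{(j+1)^{n+j}}{(n+j)!\,j!}\,(2w)^{n+2j}
=O\big(\e^{-N^2/g}\big)\ ,
\]
where we used $(j+1)^{n+j}/(n+j)!\le\e^{j+1}$. The surfaces with $j=0$ and
$r\ge2$ contribute $O(\kappa_N^2\zeta^2)$. For $j=0$ and $r=1$, formula
\eqref{F1} gives $|F_1+\kappa_N|\le n$, so replacing $F_1$ by $-\kappa_N$ costs
$O(\zeta)$. Deleting the fluxon from such a surface of Chern class $c$ leaves a
classical surface of Chern class $c+1$, and this is a bijection. Comparing the
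phases $\e^{\ii c\theta}(-1)^{(n-1)c}$, we see that these terms add up to
$-\kappa_N\zeta\,(-1)^{n-1}\e^{-\ii\theta}Z_N^{\rm cl}(\theta)$. This proves
absolute convergence and \eqref{fluxon}.

\paragraph{Classical surfaces.}
By \eqref{wbound} we may restrict to $|m_a|\le N/2$. The integral in
\eqref{classical} equals
$\Delta(-\ii\partial_y)^2\prod_ap_{t'_a}(y_a)$ at $y=m$, where
$t'_a=t-tm_a/N\in[t/2,3t/2]$. On this range each derivative of this expression
with respect to the $t'_a$ is bounded by a polynomial in $|m|$ times
$\e^{-|m|^2/3t}$. Taylor's formula about $t'_a=t$ therefore has a remainder
whose sum over $m$ is $O(N^{-L})$. Its terms are the summands of
\eqref{coeff}. Extending their sums to all of $\Z^n$ makes an exponentially
small error.\qed

\section{The Douglas--Kazakov transition at finite $N$}

\subsection{Statement of result}

We now fix $N$ and let $n\to\infty$ at fixed dimensionless area
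$\cA=8\pi^2ng$. For the commutative theory, the transition found by Douglas
and Kazakov~\cite{DK} was established in~\cite{LW,LM}. We use the result of
L\'evy and Ma\"\i da~\cite{LM} in the following form, obtained by subtracting
their free energy from its weak coupling expression
$\frac{\cA}{24}+\frac34-\frac12\log\cA$. The limit
\begin{equation}\label{fDK}
f(\cA)=-\lim_{n\to\infty}\frac1{n^2}\log\frac{Z^{(0)}(0)}{Z_\vac}
\end{equation}
exists and is continuous. It vanishes for $\cA\le\pi^2$, and
$f(\cA)\sim\frac13(\cA/\pi^2-1)^3$ as $\cA\downarrow\pi^2$.

\begin{theorem}\label{thm4}
Fix $N\ge2$, and set $\Phi_n=-n^{-2}\log(Z_{N,0}/Z_\vac)$ and
\[
\cA_N=\frac{\pi^2N^2}{N^2-1}\ .
\]
If $\cA<\cA_N$, then $Z_{N,0}/Z_\vac\to1$ as $n\to\infty$. If $\cA>\cA_N$, then
\begin{equation}\label{third}
c_0\Big(1-\sqrt{\cA_N/\cA}\Big)^3\le\liminf_{n\to\infty}\Phi_n
\le\limsup_{n\to\infty}\Phi_n\le2f\big(\pi^2\cA/\cA_N\big)\ ,
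\end{equation}
where $c_0>0$ is an absolute constant.
\end{theorem}

Both bounds vanish like $(\cA-\cA_N)^3$, and this is the sense in which the
transition is of third order. We do not determine the free energy of the
strong coupling phase. The one-plaquette transition proposed in~\cite{ydri}
concerns a different model and a different limit, namely $n=1$ and
$N\to\infty$.

\subsection{Proof of Theorem~\ref{thm4}}

A hat will denote division by $\sqrt n$. Put $\delta=1/N$,
$\gamma_N=\sqrt{1-\delta^2}$ and $x=\sqrt{\cA_N/\cA}$. Then \eqref{prob} reads
\begin{equation}\label{scaled}
Z_{N,0}/Z_\vac=\PP\big(\hat\Gamma_N<2\pi/\sqrt{\cA}\big)=\PP\big(\hat\Gamma_N<2\gamma_Nx\big)\ .
\end{equation}
Let $Y$ be a GUE matrix with density proportional to $\e^{-\Tr Y^2/2}$. The
norm of $\hat Y$ has moments bounded uniformly in $n$, and
$\lambda_{\max}(\hat Y)\to2$ in probability. Ledoux and
Rider~\cite[Theorem~1]{LR} proved that, with an absolute constant $c_0>0$,
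\begin{equation}\label{LRbound}
\PP\big(\lambda_{\max}(\hat Y)\le2x\big)\le c_0^{-1}\,\e^{-c_0n^2(1-x)^3}\ ,\qquad0\le x<1\ .
\end{equation}
We also use two facts about a centred gaussian measure on a separable Banach
space and closed symmetric convex sets $D,D'$. Anderson's
inequality~\cite{anderson} says that no translate of $D$ has larger measure
than $D$. Royen's correlation inequality~\cite{royen} says that
$\PP(D\cap D')\ge\PP(D)\,\PP(D')$.

\paragraph{Weak coupling.}
The increments of $\beta$ are multiples of GUE matrices, so
$\mathbb E\|\hat\beta_u-\hat\beta_v\|^4\le\text{const}\cdot|u-v|^2$ uniformly in
$n$. By Kolmogorov's criterion, the H\"older constant
\[
\Lambda=\sup_{u\ne v}\frac{\|\hat\beta_u-\hat\beta_v\|}{|u-v|^{1/5}}
\]
has mean bounded uniformly in $n$. The extreme eigenvalues of $\hat\beta_u$
therefore converge in probability to $\pm2\sqrt{u(1-u)}$, uniformly in $u$.
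Hence
\[
\hat\Gamma_N\longrightarrow
2\max_u\Big(\sqrt{u(1-u)}+\sqrt{(u+\delta)(1-u-\delta)}\Big)=2\gamma_N\ ,
\]
since the function in brackets is concave and symmetric about
$u_0=(1-\delta)/2$. For $x>1$ the probability \eqref{scaled} thus tends to $1$.

\paragraph{Lower bound on $\Phi_n$.}
Let $x<1$. If $\hat\Gamma_N<2\gamma_Nx$, then one of the matrices
$\hat\beta_{u_0}$ and $-\hat\beta_{1-u_0}$ has largest eigenvalue below
$\gamma_Nx$. Each is distributed as $\frac12\gamma_N\hat Y$. So
\eqref{LRbound} gives the first inequality in \eqref{third}.

\paragraph{Upper bound on $\Phi_n$.}
We compare with the commutative theory in three steps. Let
$\Gamma_\infty=\max_u(\lambda_{\max}-\lambda_{\min})(\beta_u)$, and fix
$0<x'<y<x$.

First, at fixed $n$ we have $\Gamma_{N'}\to\Gamma_\infty$ almost surely as
$N'\to\infty$. Apply \eqref{scaled} and Theorem~\ref{thm3} at area
$\cA'=\pi^2/x'^2$. This gives
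\begin{equation}\label{step1}
\PP\big(\hat\Gamma_\infty\le2x'\big)\ge
\int_{-\pi}^{\pi}\frac{\dd\theta}{2\pi}\,\frac{Z^{(0)}(\theta)}{Z_\vac}
\ge\e^{-\cA'/8}\,\frac{Z^{(0)}(0)}{Z_\vac}=\e^{-n^2f(\cA')+o(n^2)}\ .
\end{equation}
Here we used $Z^{(0)}(\theta)\ge\e^{-ng\theta^2}Z^{(0)}(0)$, which follows by
averaging the leading term of \eqref{migdal} over $h\to-h$.

Second, we centre the spectrum. Choose $\Lambda_0$ with
$\PP(\Lambda\le\Lambda_0)\ge\frac12$ for all $n$. Both $\Lambda$ and
$\hat\Gamma_\infty$ are seminorms of $\beta$. By Royen's inequality the event
$\{\hat\Gamma_\infty\le2x',\ \Lambda\le\Lambda_0\}$ has probability at least
$\frac12\PP(\hat\Gamma_\infty\le2x')$. On this event the midpoint
$\frac12(\lambda_{\max}+\lambda_{\min})(\hat\beta_u)$ vanishes at $u=0$ and has
H\"older constant at most $\Lambda_0$. By the Arzel\`a--Ascoli theorem it lies
uniformly within $y-x'$ of one of $\nu$ fixed continuous functions $\varphi$,
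where $\nu$ does not depend on $n$. For that $\varphi$ we have
$\max_u\|\hat\beta_u-\varphi(u)1\|\le y$. A union bound and Anderson's
inequality now give
\begin{equation}\label{step2}
\PP\big(\max_u\|\hat\beta_u\|\le y\big)\ge\frac1{2\nu}\,\PP\big(\hat\Gamma_\infty\le2x'\big)\ .
\end{equation}

Third, we tilt the barrier. Let $b(u)=\alpha(1-u)+\alpha'u$ with
\[
\alpha=y\sqrt{\frac{1-\delta}{1+\delta}}\ ,\qquad
\alpha'=y\sqrt{\frac{1+\delta}{1-\delta}}\ ,
\]
and let $D$ be the event that $\|\hat\beta_u\|\le b(u)$ for all $u$. Write
$\beta_u=(1-u)B_{u/(1-u)}$, where $B$ is a hermitian Brownian motion. Then $D$
says that $\|\hat B_s\|\le\alpha+\alpha's$ for all $s\ge0$. By Brownian scaling
its probability depends only on $\alpha\alpha'=y^2$, so it equals the left side
of \eqref{step2}. By time reversal the same holds for the event $D'$ with
barrier $b(1-u)$. On $D\cap D'$,
\[
\hat\Gamma_N\le\max_u\big(b(u)+b(1-u-\delta)\big)
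=\alpha(1+\delta)+\alpha'(1-\delta)=2\gamma_Ny<2\gamma_Nx\ .
\]
Royen's inequality gives $Z_{N,0}/Z_\vac\ge\PP(D)^2$. With \eqref{step1} and
\eqref{step2} this yields $\limsup_n\Phi_n\le2f(\pi^2/x'^2)$. Letting
$x'\uparrow x$ completes the proof of \eqref{third}.\qed

\end{document}
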